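\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\mathrm e}

\title{A universal bound for the crossing arcs of polyhedral alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thistlethwaite conjectured that the crossing arcs of hyperbolic alternating knots have universally bounded length. We prove this for all alternating knots and links whose diagrams have no two-sided region and no non-trivial Conway circle. The number of crossings and the sizes of the regions are unrestricted.
\end{abstract}

\maketitle

\section{Overview}

In \cite{TT} the hyperbolic structure on a link complement is encoded by complex labels on the edges and crossings of a diagram. Choose cusps with meridians of length $1$. The vertical arc at a crossing of a reduced alternating diagram is homotopic to a geodesic. If this geodesic runs for length $d$ between the cusps, then the crossing label $w$ has modulus $\e^{-d}$. This is also the diameter of the horoball that the crossing contributes to the horoball pattern.

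The labels were introduced to explain why an alternating diagram can so often be read off from its horoball pattern. A uniform explanation requires that these horoballs cannot be arbitrarily small. Thistlethwaite conjectured this for knots: crossing arcs should have universally bounded length, and he proposed the value $\log 8$ (see \cite[\S1.6]{LP} and \cite[Conjecture 5.12]{FKP}). We prove that a universal bound exists for the following class.

\begin{defn}
A connected diagram is \emph{polyhedral} if every region has at least three sides, its dual graph has no multiple edges, and every $4$--cycle of its dual graph surrounds a single crossing.
\end{defn}

These are the Conway basic polyhedra with no non-trivial Conway circle. They include the Borromean rings, the knot $9^*$ and the closures of the braids $(\sigma_1\sigma_2^{-1})^n$, $n\ge3$, all discussed in \cite{TT}, and the $1$--skeleton of every right-angled ideal polyhedron.

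\begin{thm}\label{main}
There is a constant $\varepsilon>0$ such that every crossing label $w$ of every polyhedral alternating diagram satisfies $|w|\ge\varepsilon$. Equivalently, every crossing arc has length at most $\log(1/\varepsilon)$.
\end{thm}

For a knot, passing to the maximal cusp only shortens the arcs.

\begin{cor}\label{cor}
In a polyhedral alternating diagram, every edge label has modulus at least $\varepsilon$, and every shape parameter of a region has modulus at most $\varepsilon^{-2}$. If a component of the link passes $n$ times through crossings, then its cusp torus has area at least $\pi\varepsilon^2n/4$.
\end{cor}

The main step is to show that the edges of a checkerboard polyhedron cannot crowd together, however large the polyhedron is.

\begin{thm}\label{pack}
There is a constant $C$ with the following property. If $Q$ is a lift to $\HH$ of a checkerboard polyhedron of a polyhedral alternating diagram, and $p\in\HH$, then
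\[\sum_f \e^{-2d(p,f)}\le C,\]
where $f$ runs over the geodesics homotopic to the edges of $Q$.
\end{thm}

The geometry of crossing arcs has been understood in special families, such as two-bridge links \cite{ASWY,GF} and certain symmetric links and closed braids \cite{SW,TT,Ts}. The closest general result is that of Lackenby and Purcell \cite{LP}. They show that the cusp area of an alternating knot is comparable to its twist number, by finding many short arcs, but their method does not show that crossing arcs are among them. Theorem \ref{main} controls every crossing, and Corollary \ref{cor} gives the area bound for each component of a link separately. We do not settle the conjecture for diagrams with two-sided regions or Conway circles, and we make no claim about the value $\log8$.

The proof runs as follows. Two nearby planes cutting a crossing geodesic trace curves on the top and bottom polyhedra, and the projections of these curves cross. They must therefore cross again. Alternation forces the second crossing to lie away from the first, so we can pass to the next pair of polyhedra and repeat. If the edges are very crowded, or the first geodesic is very long, then random planes survive many repetitions. But each repetition uses up a definite share of the available area at infinity, which is a contradiction.

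Three ideas are borrowed. The use of alternation at consecutive crossings goes back to Menasco \cite{Men}. The use of discs bounded by checkerboard limit sets is Agol's, as written up in \cite{SS}. The strategy of looking at the worst place and finding a worse one is modelled on the a priori bounds of Kahn and Lyubich \cite{KL}.

Throughout, $C$ denotes an absolute constant and $X\lesssim Y$ means $X\le CY$. Subscripts indicate further dependence. Unless we say so, no constant depends on the link.

\section{Tiles and walls}

Fix a polyhedral alternating diagram of a link $L$. By \cite{Men} we may write $S^3-L=\HH/\Gamma$. Two regions of the same colour have at most two common neighbours, since three would force a two-sided region. In particular they meet at no more than one crossing.

The checkerboard surfaces cut $S^3-L$ into a top and a bottom ideal polyhedron. The vertices, edges and faces of each correspond to the crossings, edges and regions of the diagram. Lifts of the polyhedra are \emph{tiles}, lifts of the surfaces are black and white \emph{walls}, and lifts of crossing arcs are \emph{crossing lines}. In metric statements a crossing line is replaced by the geodesic with the same ends. We use the following known facts; see \cite{Ad2,SS,SY}, and \cite{Sag} for hyperplanes.

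\begin{itemize}
\item[(W1)] The checkerboard surfaces are quasi-fuchsian. Each wall divides $\HH$ in two. Its limit set is a quasicircle of zero area, which divides the sphere into two corresponding discs.
\item[(W2)] The square complex dual to the tiling is CAT(0), and the walls are its hyperplanes. Thus walls of the same colour are disjoint, and walls of opposite colours \emph{cross} in at most one crossing line. Distinct faces of a tile lie in distinct walls, which cross exactly when the faces are adjacent. The tiles on one side of a wall having a face in it form a convex set, and convex sets have the Helly property.
\item[(W3)] Let $T_v$ be the meridian fixing a parabolic point $v$. The walls through $v$ of each colour form one nested $T_v$--orbit, and they cut a small horosphere at $v$ into a grid. The cells of the grid correspond to the tiles with vertex $v$, and its nodes to the crossing lines ending at $v$.
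\end{itemize}

\begin{lemma}\label{rows}
Let $B,B'$ be distinct black walls.

{\rm(i)} The tiles having faces in both $B$ and $B'$ form a geodesic path, possibly empty, which crosses only white walls.

{\rm(ii)} Suppose that this path is non-empty, that the distinct white walls $W,W'$ also contain faces of a common tile, and that each of $B,B'$ crosses each of $W,W'$. Then the four crossing lines are the edges at one vertex of a tile.
\end{lemma}

\begin{proof}
The tiles in (i) form a convex set which no black wall meets, hence a tree. Each edge of the tree is a face adjacent to the faces in $B$ and $B'$, so the tree has valence at most $2$. In (ii), the Helly property gives a tile with faces in all four walls. These faces form a $4$--cycle, which surrounds a vertex.
\end{proof}

Choose a tile $O$ as \emph{root}. Write $\Delta(W)$ for the disc beyond a wall $W$ as seen from $O$. Write $\Delta(Q,R)$ for the disc beyond the face $R$ as seen from a tile $Q$. The \emph{position} of $Q$ is the pair counting the black and the white walls that separate $Q$ from $O$. The \emph{rank} of a wall is one more than the number of walls of its colour that separate it from $O$. Distinct walls of equal colour and rank have disjoint discs.

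A face of $Q$ is an \emph{entry face} if its wall separates $Q$ from $O$, and is \emph{forward} otherwise. A tile other than $O$ is either a \emph{side tile}, with one entry face, or a \emph{corner tile}, with two entry faces meeting in an \emph{entry edge}. A face is \emph{free} if it is neither equal nor adjacent to an entry face. An edge is \emph{free} if it lies on a free face. The neighbour across a free face is a side tile, called a \emph{side child} of $Q$. The tile diagonally opposite at a free edge is a corner tile, called a \emph{corner child}.

Two edges of a tile are \emph{remote} if they share no face and no vertex. In a side tile, every edge off the entry face is free. In a corner tile, the condition on $4$--cycles shows that the free edges are exactly those remote from the entry edge. A crossing line is \emph{regular} if it is a free edge of some tile. Every crossing line has two forward faces in exactly one tile. It is irregular only if this is a corner tile and the line is one of the two edges opposite the entry edge at its ends.

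Put
\[V(Q)=\bigcup_{R\text{ forward}}\Delta(Q,R),\]
and let $V(\G)$ be the union of these sets over a set $\G$ of tiles. Suppose $Q'$ is the neighbour of $Q$ across a forward face. Each forward face of $Q'$ lies either in the wall of a forward face of $Q$ or beyond the face crossed. Hence $V(Q')\subset V(Q)$.

\begin{lemma}\label{share}
{\rm(i)} Let $\G$ be a set of tiles of the same position and $\mu$ a measure on the sphere. Then $\sum\mu(\Delta(Q,R))\le4\mu(V(\G))$, where the sum is over $Q\in\G$ and the forward faces $R$ having the colour of an entry face of $Q$. The same holds for the sum over all faces of $O$.

{\rm(ii)} Each free edge of a tile can be assigned to a free face containing it, so that no face is used more than four times.
\end{lemma}

\begin{proof}
(i) Say $R$ is black. The rank of its wall is fixed by the position, and its wall determines the black entry wall of $Q$. Along the path of Lemma \ref{rows}(i) each position occurs at most twice, so each wall is counted at most twice.

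(ii) A simple bipartite planar graph has at most twice as many edges as vertices. By Hall's theorem, the edges with two free faces can be assigned so that each face is used at most twice. If an edge has just one free face $R$, its other face is a common neighbour of $R$ and an entry face. This happens at most twice for each $R$.
\end{proof}

\begin{lemma}\label{shrink}
Let $Q_1,\dots,Q_4$ be corner tiles, each a corner child of the previous one, and let $W$ be an entry wall of $Q_1$. Then $V(Q_4)\subset\Delta(W)$.
\end{lemma}

\begin{proof}
Let $B_i,W_i$ be the entry walls of $Q_i$, with $W=W_1$. Since $V(Q_4)\subset\Delta(B_4)\cup\Delta(W_4)$, it is enough to show that $B_4$ does not cross $W_1$. Suppose that it does. A wall crossing two disjoint walls crosses all those between them. So Lemma \ref{rows}(ii) applies to
\[(B_2,B_3;W_1,W_2),\qquad(B_3,B_4;W_1,W_2),\qquad(B_3,B_4;W_2,W_3).\]
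Consecutive quadruples share two edges of a face, so the three vertices coincide. Thus $B_2$ crosses $W_3$, by (W3). Since $B_3$ also crosses $W_2$, the edge $B_3\cap W_3$ is not free in $Q_2$, a contradiction.
\end{proof}

\begin{lemma}\label{turn}
Let $Q_1,Q_2,Q_3$ be side tiles with black entry walls $B_0,B_1,B_2$, each a side child of the previous one. Let $f_i=B_i\cap W_i$ be a free edge of $Q_i$, and suppose that $f_{i+1}$ is remote from $f_i$ in $Q_{i+1}$. Then some $W_i$ does not cross $B_0$.
\end{lemma}

\begin{proof}
Otherwise each $W_i$ contains a face of $Q_1$ adjacent to the faces in $B_0$ and $B_1$. There are at most two such faces and $W_1\ne W_2\ne W_3$, so $W_3=W_1$. Lemma \ref{rows}(ii) now applies to $(B_1,B_2;W_1,W_2)$. It gives a common vertex of $f_1$ and $f_2$, a contradiction.
\end{proof}

\section{Measuring tiles from a point}

Let $H_v$ be the horoball at $v$ on whose boundary the meridian has length $2$. For $p\in\HH$ let $\mu_p$ be the visual probability measure, and put
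\[\ell_p(f)=\e^{-d(p,f)},\qquad b_p(v)=\e^{-d(p,H_v)}.\]
Thus $\ell_p(f)$ is comparable to the visual distance between the ends of $f$. If $s=\e^{-d(p,q)}$, then
\begin{equation}\label{loc}
s^2\mu_q\le\mu_p,\qquad s\,\ell_q\le\ell_p,\qquad s\,b_q\le b_p.
\end{equation}

A point of $f$ is \emph{$K$--far} if it is at distance at least $K$ from the horoballs at both ends of $f$. We call $f$ \emph{$K$--far from $p$} if its nearest point to $p$ is $K$--far. If it is not, then
\begin{equation}\label{near}
\ell_p(f)\le\e^Kb_p(v)\quad\text{for an end $v$ of $f$.}
\end{equation}
If $f$ ends at $v$, then $f$ and $T_vf$ cannot both be $2$--far from $p$, as one sees by placing $v$ at $\infty$.

\begin{lemma}\label{mid}
Let $\Delta,\Delta'$ be the two discs of a wall. Put $A=\mu_p(\Delta)$, $A'=\mu_{p'}(\Delta')$ and $r^2=\e^{-d(p,p')}$. Then $r^2\le A+A'$. If $A,A'<\frac12$, then also $r^2\le2\sqrt{AA'}$.
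\end{lemma}

\begin{proof}
Put $d=d(p,p')$. Applying \eqref{loc} at the point of $[p,p']$ at distance $t$ from $p$ gives $1\le\e^{2t}A+\e^{2(d-t)}A'$. For the first claim take $t=d/2$. If $A,A'<\frac12$, the two terms are equal for some $t\in[0,d]$, and this gives the second.
\end{proof}

A \emph{seed} is the root or a corner tile. Its \emph{cone} consists of the tiles beyond all its entry walls. Let $\mathcal C_n(Q)$ be the set of tiles of the cone at distance $n$ from the seed $Q$ in the dual complex. These tiles have at most $n+1$ positions, and their sets $V$ lie in $V(Q)$. A vertex of a tile is \emph{exposed} unless it is an end of the entry edge of a corner tile. The ends of a free edge are exposed.

\begin{lemma}\label{horo}
For every seed $Q$,
\[\sum_{Q'\in\mathcal C_n(Q)}\ \sum_{v\text{ exposed in }Q'}b_p(v)^2\lesssim5^n\mu_p(V(Q)).\]
\end{lemma}

\begin{proof}
Define the \emph{lens} of an edge of $Q'$ to be the intersection of the discs beyond its two faces. The lenses of a tile are disjoint. We claim that the four lenses at a vertex $v$ have total measure $\gtrsim b_p(v)^2$.

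Normalize so that $T_v(z)=z+1$, and let $p$ have height $t$. Up to a null set, the complement of the four lenses is the union of two strips, one between consecutive black walls and one between consecutive white walls. Each strip meets each $T_v$--orbit at most once. So it meets a Euclidean disc of radius $\varrho$ in area at most $2\varrho$. The claim follows by taking the disc of radius $2\max(1,t)$ centred below $p$.

Suppose that $v$ is exposed and does not lie on the entry face of a side tile. Then its lenses lie in discs counted in Lemma \ref{share}(i), and such vertices contribute $\lesssim(n+1)\mu_p(V(Q))$. A vertex on the entry face of a side tile is an exposed vertex of its parent, where it lies on four faces. So the $n$th sum is at most four times the $(n-1)$st, plus $C(n+1)\mu_p(V(Q))$. The lemma follows.
\end{proof}

\begin{defn}
Let $\kappa$ be the least number $\ge1$ such that
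\begin{equation}\label{kappa}
\sum_{Q'\in\mathcal C_n(Q)}\ \sum_{f\text{ free in }Q'}\ell_p(f)^2\le\kappa\,5^n\mu_p(V(Q))
\end{equation}
for all roots, all seeds $Q$, all $p$ and all $n\ge0$.
\end{defn}

This number is finite for each link. Indeed, every free edge $f$ lies on a face $R$ counted in Lemma \ref{share}(i). The disc beyond $R$ is bounded by a quasicircle through the ends of $f$, so it has measure at least $c\,\ell_p(f)^2$, where $c>0$ depends only on the link. Taking $Q=O$ and $n=0$ shows that the sum in Theorem \ref{pack} is at most $\kappa$. Our first goal is to bound $\kappa$ universally.

\section{Pairs of planes}

Let $Q$ be a top tile and $Q'$ a bottom tile. For each region $R$ there is a unique $g_R\in\Gamma$ such that $g_RQ'$ is the neighbour of $Q$ across $R$. A crossing $z$ gives vertices $z_+$ of $Q$ and $z_-$ of $Q'$.

Consider an edge of the diagram that passes over at $z$ and under at $z'$. In $Q$ it lifts the crossing arc at $z'$. We say that it lies \emph{at} $z'$, with \emph{tail} $z'_+$ and \emph{head} $z_+$. In $Q'$ it lies at $z$, with tail $z_-$ and head $z'_-$. The usual gluing of the polyhedra has the following properties.

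\begin{itemize}
\item[(G1)] The edges of each face are coherently directed from tail to head. This is the alternating property.
\item[(G2)] Let $f'$ be an edge of $Q'$ at $z$, with head $u$ and faces $R,R'$. Then $g_Rf'$ and $g_{R'}f'$ are the two edges of $Q$ at $z$. Moreover $g_Ru=z_+$ and $g_{R'}=T_{z_+}^{\pm1}g_R=g_RT_u^{\pm1}$. The same holds with $Q,Q'$ interchanged and the $g_R$ inverted.
\end{itemize}

Let $\alpha,\beta$ be oriented planes in general position, and let $\chi_\alpha,\chi_\beta$ be the indicator functions of their positive sides. We think of $\alpha$ as cutting $Q$ and of $\beta$ as cutting $Q'$, and write $\beta_R=g_R\beta$ and $\alpha^R=g_R^{-1}\alpha$. For an edge $f'$ of $Q'$ cut by $\beta$, put $\zeta=\beta\cap f'$ and $\sigma(f')=\chi_\beta(\text{head})-\chi_\beta(\text{tail})$. Define
\[\Phi_R=\sum_{f'\subset R}\sigma(f')\,\chi_\alpha(g_R\zeta),\qquad
I(f')=\sigma(f')\big(\chi_\alpha(g_B\zeta)-\chi_\alpha(g_W\zeta)\big),\]
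where $B$ and $W$ are here the black and white faces of $f'$. By (G1), $\Phi_R$ is, up to sign, the linking number of the geodesic $\alpha\cap\beta_R$ with the geodesic polygon bounding $R$. It vanishes if $\alpha$ and $\beta_R$ are disjoint. Clearly
\begin{equation}\label{flux}
\sum_{R\text{ black}}\Phi_R-\sum_{R\text{ white}}\Phi_R=\sum_{f'}I(f').
\end{equation}
If $I(f')\ne0$, then for one face $R$ of $f'$ the plane $\alpha$ cuts $g_Rf'$ between its tail and $\beta_R$. Define $I'(f)$ symmetrically for the edges $f$ of $Q$.

\begin{defn}
Let $f=g_Rf'$ have tail $x$ and head $y$. The planes $\alpha,\beta$ \emph{cross cleanly} at $(f,f')$ if $\alpha$ and $\beta_R$ are disjoint and cut $f$ in the order $x,\alpha,\beta_R,y$, while $\alpha$ misses $H_x$ and $\beta_R$ misses $H_y$.
\end{defn}

A plane misses $H_v$ exactly when its boundary has diameter less than $1$, in coordinates with $T_v(z)=z+1$. Its translates under $T_v^{\pm1}$ are then disjoint from it and lie on the same side as $v$. So at a clean crossing both planes miss both horoballs, $\alpha$ separates $\beta_R$ from $T_x^{\pm1}\beta_R$, and $\beta_R$ separates $\alpha$ from $T_y^{\pm1}\alpha$. Direct substitution gives
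\[I(f')=I'(f)=\pm\big(\chi_\alpha(x)-\chi_\alpha(y)\big)\big(\chi_{\beta_R}(x)-\chi_{\beta_R}(y)\big),\]
with the plus sign when $R$ is white. We call this number the \emph{sign} of the clean crossing. The crossing remains clean if we replace $Q,Q'$ by the tiles diagonally opposite them at $f,f'$.

Call a region $R$ \emph{bad} if $\Phi_R\ne0$, or if $\alpha$ meets $\beta_R$ and some edge of $R$ is cut by both planes.

\begin{prop}\label{step}
Suppose that $\alpha,\beta$ cross cleanly at $(e,e')$. Then they also cross cleanly at some $(f,f')$, with $f$ remote from $e$ and $f'$ remote from $e'$, unless one of the following occurs.
\begin{itemize}
\item[(i)] Some region containing neither $e$ nor $e'$ is bad.
\item[(ii)] For some crossing $z$, the plane $\alpha$ meets $H_{z_+}$ and $\beta$ cuts an edge at $z$; or the same holds with the planes interchanged.
\item[(iii)] The plane $\beta$ meets $H_{z_-}$, where $z_+$ is the head of $e$; or the same holds with the planes interchanged.
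\end{itemize}
\end{prop}

\begin{proof}
Assume that none of these occurs. For the three regions containing $e$ or $e'$ we have $\alpha\cap\beta_R=\emptyset$, so no region is bad. By the exclusion of (ii), every $f'$ with $I(f')\ne0$ belongs to a clean crossing $(f,f')$. By \eqref{flux}, one of these has sign opposite to that of $(e,e')$. We show that $f'$ shares no face with $e'$, and that $f$ shares no vertex with $e$ unless it shares a face. The proposition then follows by symmetry.

Suppose that $f'$ and $e'$ lie on a face $S$. By cleanness, $\alpha$ lies on the same side of $\beta_S$ as the head of $g_Sf'$, taken in $g_SQ'$. The same holds for $e'$. Hence $\sigma(f')=\sigma(e')$. For either edge, $\alpha$ separates $\beta_S$ from the plane $\beta_{R}$ belonging to the other face $R$ of that edge. Therefore $I(f')=I(e')$, a contradiction.

Next suppose that $f$ is opposite $e$ at a common vertex. This vertex is not the tail $x$ of $e$, since $\alpha$ misses $H_x$ and so cannot cut both $e$ and $T_x^{\pm1}e$. It is therefore the common head $z_+$. Let the faces around it be $E,N,R_1,R_2$ in order, with $e=E\cap N$ and $f=R_1\cap R_2$. Both $R_1$ and $R_2$ are reached from $N$ and $E$ by crossing the understrand at $z$ in the same direction. Hence $g_{R_1}=g_N\tau$ and $g_{R_2}=g_E\tau$, where $\tau=T_{z_-}^{\pm1}$. So, for a common sign $\epsilon$,
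\[I'(e)=\epsilon\big(\chi_\beta(\alpha^N)-\chi_\beta(\alpha^E)\big),\qquad
I'(f)=\epsilon\big(\chi_{\tau\beta}(\alpha^E)-\chi_{\tau\beta}(\alpha^N)\big).\]
These numbers are non-zero and opposite. So the positive sides of $\beta$ and $\tau\beta$ intersect, and so do their negative sides. But $\beta$ misses $H_{z_-}$, so its side not containing $z_-$ is disjoint from its own image under $\tau$. This is a contradiction.
\end{proof}

\section{The probability of a bad region}

Let $\nu_p$ be the invariant measure on oriented planes, restricted to those meeting the ball $B(p,1)$ and normalized to have mass $1$. Let $\alpha$ have law $\nu_p$. The probabilities that $\alpha$ cuts $f$, that it meets $H_v$, and that its boundary comes within visual distance $t$ of a given point are $\lesssim\ell_p(f)$, $\lesssim b_p(v)$ and $\lesssim t$ respectively. If $\alpha$ cuts $f$, then it passes within an absolute distance $C_0$ of the point of $f$ nearest $p$. We also have
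\begin{equation}\label{tripod}
\nu_p\{\alpha\text{ meets }B(q,C_0)\text{ and }B(o,n+C)\}\lesssim\e^{\,n-d(p,o)-j},
\end{equation}
where $2j=d(p,q)+d(q,o)-d(p,o)$. To see this, look from the centre of the triangle $pqo$. The boundary of $\alpha$ must meet the shadows of three balls. Those shadows that are small lie in separated directions, so the measure is $\lesssim$ the product of the three radii.

For a face $R$ of a tile, let $\Lambda_R(o)$ be the probability that two independent planes of law $\nu_o$ meet in a geodesic with non-zero linking number with the polygon of $R$. Put
\[\kappa'=\sup_{Q,\,p}\ \sum_{R\subset Q}\ \sup_o\ \e^{-2d(p,o)}\Lambda_R(o)^4,\qquad\kappa_*=2+\kappa+\kappa'.\]
These numbers are finite for each link.

\begin{prop}\label{loss}
Let $Q,Q'$ be as in \S4, and let $\alpha,\beta$ be independent, with laws $\nu_p,\nu_{p'}$. Let $q,q'$ be points, and put $\ell=\e^{-d(p,q)}$ and $\ell'=\e^{-d(p',q')}$. Let $\Omega$ be the event that $\alpha$ meets $B(q,C_0)$ and $\beta$ meets $B(q',C_0)$. For a set $\mathcal S$ of regions, put
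\[r_R^2=\e^{-d(p,g_Rp')},\qquad\rho=\sum_{R\in\mathcal S}r_R^2,\qquad Z=X+\kappa_*(\ell^2+\ell'^2).\]
Here $X$ is the sum of $\ell_p(f)^2$ and $\ell_{p'}(f')^2$ over the edges of $Q$ and $Q'$, with at most twelve edges omitted. Then
\begin{align}
\Pr(\Omega\text{ and }\alpha\cap\beta_R\ne\emptyset)&\lesssim r_R^2\log(2+\ell\ell'/r_R^2),\label{crude}\\
\Pr(\Omega\text{ and some }R\in\mathcal S\text{ is bad})&\lesssim\rho\log(2+Z/\rho).\label{fine}
\end{align}
\end{prop}

\begin{proof}
While discussing a region $R$, we translate the data of $Q'$ by $g_R$ and write $r=r_R$. If $d(p,p')\le1$, the trivial bound $C\ell\ell'\lesssim r^2$ suffices, so assume otherwise.

Let $x$ be the visual distance, seen from $p$, between $\partial\alpha$ and the endpoint of the ray from $p$ through $p'$. Define $y$ symmetrically for $\beta$. If the planes meet, then $xy\lesssim r^2$. Summing $\min(\ell',y)\min(\ell,Cr^2/y)$ over dyadic values of $y$ gives \eqref{crude}. This disposes of the regions containing an omitted edge. Put $k_0=2\log(2+Z/\rho)$.

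\emph{Intersecting planes that cut a common edge.} The event that $xy\lesssim r^2$ and $x,y\le r\e^{k_0}$ has probability $\lesssim k_0r^2$. By symmetry we may now suppose $y>r\e^{k_0}$. Let $\lambda_R$ be the largest value of $\ell_{p'}$ on the edges of $R$. The range $y\le C\lambda_R$ contributes $\lesssim r^2+r\lambda_R\e^{-k_0}$.

If $y>C\lambda_R$, then both ends of the common edge $f$ are at visual distance at least $y/2$ from the point used to define $y$. At such points the visual metric of $p$ is $\lesssim r^2/y^2$ times that of $p'$. Hence $\ell_p(f)\lesssim\e^{-2k_0}\ell_{p'}(f)$, and both planes cut $f$ with probability $\lesssim\e^{-2k_0}\ell_{p'}(f)^2$. Summing over edges and regions gives
\[k_0\rho+\e^{-k_0}\sqrt{\rho X}+\e^{-2k_0}X\lesssim k_0\rho.\]

\emph{Non-zero linking number.} This depends only on the geodesic $\gamma=\alpha\cap\beta$. The invariant measure on pairs of intersecting planes is a constant multiple of $\sin^2\theta\,d\phi\,d\phi'\,d\gamma$, where $\theta$ is the angle between the planes and $\phi,\phi'$ are their rotation angles about $\gamma$ \cite{San}.

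Let $s$ be the distance from $\gamma$ to $[p,p']$, and let $t$ be the length of the part of $[p,p']$ within $s+2$ of $\gamma$. Let $o$ be an end of that part, moved by less than $1$ so that its distance $k$ from the midpoint is an integer. Put $n=\lfloor s+t\rfloor$.

The planes through $\gamma$ meeting $B(p,1)$ fill an angle $\lesssim\e^{-d(p,\gamma)}$, and similarly for $p'$. Also $\sin\theta\lesssim\e^{-s}$, and
\[d(p,\gamma)+d(p',\gamma)\ge d(p,p')+2s-t-C.\]
So the law of $\gamma$ has density $\lesssim r^2\e^{t-4s}$. The geodesics with given $o$, $\lfloor s\rfloor$ and $\lfloor t\rfloor$ have measure $\lesssim\e^{2s-2t}$. Thus the class of geodesics with given $(o,n)$ has probability $\lesssim r^2\e^{-n}$ and density $\lesssim r^2\e^n$, and all its members meet $B(o,n+C)$.

The classes with $k\le k_0$ or $n\ge k/40$ contribute $\lesssim k_0\rho$ in total. For the rest, suppose by symmetry that $o$ is nearer $p$, so that $\e^{-d(p,o)}=r\e^k$. Let $j$ be as in \eqref{tripod}. If $j>k/10$, then \eqref{tripod}, applied to both planes, bounds the probability of $\Omega$ within the class by $Cr^2\e^{2n-j}\lesssim r^2\e^{-k/20}$. These terms sum to $\lesssim\rho$.

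If $j\le k/10$, cover $B(o,n+C)$ by $\lesssim\e^{2n}$ unit balls. The probability of linking within the class is then $\lesssim r^2\e^{3n}\Lambda_R(o_R)$, for some $o_R$ within $n+C$ of $o$. We have
\[\e^{-d(q,o_R)}\gtrsim r\,\ell^{-1}\e^{k-2j-n}.\]
For fixed $k$ and $n$, the definition of $\kappa'$ at the point $q$ therefore gives $\sum_Rr_R^2\Lambda_R(o_R)^4\lesssim\kappa'\ell^2\e^{-3k/2}$. Since $\Lambda\le\e^{-k/4}+\e^{3k/4}\Lambda^4$, the remaining contribution is
\[\lesssim\sum_{k>k_0}\big(\rho\,\e^{-k/10}+\kappa'\ell^2\e^{-k/2}\big)\lesssim\rho.\qedhere\]
\end{proof}

\begin{prop}\label{faces}
$\kappa_*\lesssim\kappa^2$.
\end{prop}

\begin{proof}
Fix a tile $O$, taken as root, a point $p$, and a point $o=o_R$ for each face $R$. Put $s_R=\e^{-d(p,o_R)}$, and let $O_R$ be the neighbour of $O$ across $R$. Define
\[\theta_R=\mu_o(\Delta(O,R)),\qquad h_R=\sum_{v\in R}b_o(v)^2,\qquad m_R=\sum_{f\subset O_R}\ell_o(f)^2,\]
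\[y_R=\sum_S\mu_o(\Delta(O_S,R)),\qquad\eta_R=\theta_R+h_R+y_R,\]
where $S$ runs over the regions neither equal nor adjacent to $R$. For such $S$ we have $\Delta(O_S,R)\subset\Delta(O,S)$, and these discs are disjoint once the colours of $R$ and $S$ are fixed. So \eqref{loc}, Lemma \ref{horo} and \eqref{kappa} give
\[\sum s_R^2\eta_R\lesssim1,\qquad\sum s_R^2m_R\lesssim\kappa.\]

Apply \S4 to the tiles $O_R$ and $O$, with both planes of law $\nu_o$. Then $\Lambda_R(o)=\Pr(\Phi_R\ne0)$. Suppose that $\eta_R<\frac12$. We claim that $\rho=\sum_{S\ne R}r_S^2\lesssim\sqrt{\eta_R}$.

If $S$ is adjacent to $R$, then (G2) gives $r_S^2=\e^{-d(o,T_vo)}\lesssim b_o(v)^2$, where $v$ is an end of the common edge. Otherwise $\Delta(O_R,S)\subset\Delta(O,R)$. By Lemma \ref{mid} and Cauchy--Schwarz, those $S$ with $\mu_o(\Delta(O,S))<\frac12$ contribute $\lesssim\sqrt{\theta_R}$. At most four regions $S$ remain. For each, the element of $\Gamma$ taking $O_R$ to $O_S$ takes $\Delta(O_R,R)$, whose measure exceeds $\frac12$, to $\Delta(O_S,R)$. Thus $r_S^4\le2y_R$ by \eqref{loc}, and the claim follows.

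By \eqref{flux}, if $\Phi_R\ne0$ then either another region is bad, or the two planes cut edges at the same crossing. The latter has probability $\lesssim\sqrt{\kappa m_R}$. Proposition \ref{loss}, with $q=p$, $q'=p'$ and $Z\lesssim\kappa_*$, now gives
\[\Lambda_R(o)\lesssim\eta_R^{1/4}\log\kappa_*+\sqrt{\kappa m_R}.\]
This holds trivially if $\eta_R\ge\frac12$. As $\Lambda_R\le1$, we get $\Lambda_R(o)^4\lesssim\eta_R\log^4\kappa_*+\kappa m_R$. Multiplying by $s_R^2$ and summing gives $\kappa'\lesssim\log^4\kappa_*+\kappa^2$, which implies the result.
\end{proof}

\section{Following a pair of planes}

Let $e$ be a free edge of a tile $P$, and let $N$ be a free face containing $e$. The corner child at $e$ and the side child across $N$ are adjacent along $e$. One is a top tile and the other a bottom tile. Mark $e$ in both, and call them the \emph{pair of level $0$}. Given a pair of level $j$, choose edges $f,f'$ of its two tiles, at the same crossing and remote from the marked edges. The corner children at $f,f'$, with these edges marked, form a \emph{pair of level $j+1$}.

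We call this the \emph{process} of $(e,N)$. Its top tiles form one \emph{lineage} and its bottom tiles another. In each lineage, the tiles of level $j\ge1$ are corner tiles of the same position. A tile belongs to at most $2^j$ pairs of level $j$.

A side child has no irregular edge. An irregular edge of a corner child has two forward faces either in the child or in one of its two neighbours across the entry faces. So each tile of the process has at most six irregular edges.

Given $q\in e$, take the following sums over the tiles of level at most $J$:
\[a_J=\sum_{Q\text{ corner}}\mu_q(V(Q)),\qquad h_J=\sum_Q\sum_{v\text{ exposed}}b_q(v)^2,\qquad m_J=\sum_Q\sum_{f\text{ regular}}\ell_q(f)^2.\]

\begin{lemma}\label{budget}
Let $\G$ be a set of seeds of the same position, and put $A_n=5^n\sum_{Q\in\G}\mu_p(V(Q))$. Let $\E$ be a set of free edges of tiles in $\bigcup_{Q\in\G}\mathcal C_n(Q)$, assigned to free faces with no face used more than four times. Choose $q_e\in e$ for each $e\in\E$, and put $s_e=\e^{-d(p,q_e)}$. Then
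\[\sum_{e\in\E}s_e^2(a_J+h_J)\lesssim_JA_n,\qquad\sum_{e\in\E}s_e^2m_J\lesssim_J\kappa A_n.\]
\end{lemma}

\begin{proof}
The tiles concerned lie in the cones, at distance at most $n+2J+2$ from the seeds. Each occurs in $\lesssim_J1$ processes. Their regular edges are free edges of tiles in the same range. Apply \eqref{loc}, followed by Lemma \ref{share}(i), Lemma \ref{horo} and \eqref{kappa}.
\end{proof}

\begin{prop}\label{survive}
There are absolute constants $K_0$ and $c_1>0$ with the following property. Let $J\ge1$ and $K'\ge2$, and let $q\in e$ be $2K$--far. Assume one of the following.
\begin{itemize}
\item[(a)] $K=K_0$, $a_J+h_J\le M/\kappa$ and $m_J\le M$, and $\kappa$ is sufficiently large in terms of $M,J,K'$.
\item[(b)] $\kappa\le\kappa_0$; no point of $e$ within $K$ of $q$ lies at depth greater than $t_0$ in the horoball $H_v$ of a vertex of a tile of the process; and $K$ is sufficiently large in terms of $\kappa_0,t_0,J,K'$.
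\end{itemize}
Then there are points $p,p'$ within $K$ of $q$ such that, for $1\le j\le J$,
\begin{equation}\label{mass}
\Big(\sum\ell_p(f)^2\Big)\Big(\sum\ell_{p'}(f')^2\Big)\ge c_1.
\end{equation}
Here $f$ runs over the marked edges of top tiles of level $j$ that are $K'$--far from $p$, and $f'$ over those of bottom tiles that are $K'$--far from $p'$.
\end{prop}

\begin{proof}
Let $p$ range over the points of $e$ at integer distances between $K/2$ and $K$ from $q$, towards the tail of $e$ in the top tile. Let $p'$ range over the corresponding points on the other side of $q$. Take $\alpha,\beta$ independent, with laws $\nu_p,\nu_{p'}$. For $K$ large, any planes close to those perpendicular to $e$ at $p$ and $p'$ cross cleanly at $e$. This has probability at least an absolute constant $c_0>0$.

Apply Proposition \ref{step} $J$ times, passing each time to the corner children. Discard the outcome if one of (i)--(iii) occurs, or if a new edge is not $K'$--far from its base point. We shall choose $p,p'$ so that the discarded probability is at most $c_0/2$.

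Granting this, we have $c_0\lesssim\sum\ell_p(f)\ell_{p'}(f')$ at each level, where the sum is over pairs reached through far edges only. The two edges of a tile at a given crossing are not both far from the same point. So, by induction on the level, each $f$ and each $f'$ occurs in at most one such pair. Cauchy--Schwarz then gives \eqref{mass}.

We bound the discarded probability by a sum over all pairs of level less than $J$. For (i) we use Proposition \ref{loss}, with $q,q'$ the nearest points of the marked edges and with the irregular edges omitted. By concavity, the bounds \eqref{fine} add up to at most $C\rho\log(2+Z/\rho)$, where $\rho$ and $Z$ now denote totals.

The other causes give \emph{horoball terms}. Such a term is at most $C\e^{K'}b(v)\ell(f)$, where $v$ is an exposed vertex of one tile of a pair, $f$ is a regular edge of the other, and each is measured from its own base point. Each $v$ and each $f$ occurs $\lesssim_J1$ times. To obtain this form, use \eqref{near} for edges that are not far. In (iii), and for irregular edges in (ii), use the fact that the plane cuts the marked edge. The horoballs at the ends of marked edges are never met.

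We shall use the following inequality, valid for any pair $Q,Q'$ and any region $R$:
\begin{equation}\label{match}
\sum_{p,\,p'}r_R^2\lesssim\sum_p\mu_p(\Delta(Q,R))+\sum_{p'}\mu_{p'}(\Delta(Q',R)).
\end{equation}
For fixed $p$ the terms decay geometrically away from the largest, and likewise for fixed $p'$. Keep the largest term for each $p$, and then the largest of those for each $p'$. This loses only a constant factor, and leaves each $p$ and each $p'$ at most once. Lemma \ref{mid} then gives \eqref{match}.

\emph{Case (a).} By \eqref{match} we may choose $p,p'$ so that the pair of level $0$ has $\rho\lesssim1/K_0$. In that pair, at most eight regions have $\mu_p(\Delta(Q,R))\ge\frac12$ or $\mu_{p'}(\Delta(Q',R))\ge\frac12$. By \eqref{crude} they cost $\lesssim K_0^{-1}\log K_0$. Fix $K_0$ so that this cost is at most $c_0/4$.

By the second part of Lemma \ref{mid}, the other regions of that pair have $\sum r_R^2\lesssim\sqrt{a_J}$, because one of the two tiles is a corner tile. At later levels both are corner tiles, and the first part gives $\sum r_R^2\lesssim_Ja_J$. Also $Z\lesssim_J\kappa_*m_J\lesssim_JM\kappa^2$, by Proposition \ref{faces}. The horoball terms total $\lesssim_{J,K'}\sqrt{h_Jm_J}$. All these costs tend to $0$ as $\kappa\to\infty$.

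\emph{Case (b).} The process is unchanged if we take $P$ as root. Then the sums $a_J,h_J,m_J$, computed at any point, are $\lesssim_{J,\kappa_0}1$, and so is $Z$. By \eqref{match}, the average of $\rho$ over $(p,p')$ is $\lesssim_J1/K$. So the average cost of (i) tends to $0$ as $K\to\infty$.

For a horoball term, geometric decay along $e$ and the bound on depth give
\[\sum_pb_p(v)\lesssim_{t_0}\max_pb_p(v)\le1,\qquad\sum_{p'}\ell_{p'}(f)\lesssim\max_{p'}\ell_{p'}(f)+\sum_{p'}\ell_{p'}(f)^2.\]
Multiply these, sum over all terms, and apply Cauchy--Schwarz to the products of maxima. The result is $\lesssim_{J,K',t_0,\kappa_0}K$. There are about $K^2/4$ choices of $(p,p')$, so the average cost again tends to $0$.
\end{proof}

The next lemma shows that the depth hypothesis in (b) is automatic.

\begin{lemma}\label{depth}
For each $\kappa_0$ there are $K_1,t_0$ such that, if $\kappa\le\kappa_0$, then no $K_1$--far point of a crossing line lies at depth greater than $t_0$ in any $H_v$.
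\end{lemma}

\begin{proof}
Let $K$ be given by Proposition \ref{survive}(b) for $J=4$, $K'=2$ and depth bound $1$, and put $K_1=2K$. Suppose that a $K_1$--far point $q\in e$ lies at depth $t>K+1$ in $H_v$.

Since $v$ is not an end of $e$, one of the two walls containing $e$, say $W$, does not pass through $v$. It lies between two consecutive walls of its colour through $v$. No wall of that colour separates these two, so one side of $W$ also lies between them. Take as root a tile at $e$ on the other side, and let $N$ be its face in $W$. Then $\Delta(W)$ meets each $T_v$--orbit at most once. Hence $\mu_p(\Delta(W))\lesssim\e^{K-t}$ for $p$ within $K$ of $q$.

All tiles of the process of $(e,N)$ lie beyond $W$, so none has $v$ as a vertex. Horoballs with meridian length $1$ have disjoint interiors \cite{Ad1}. So points within $K$ of $q$ have depth at most $\log2$ in every other $H_{v'}$, and Proposition \ref{survive}(b) applies.

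Consider \eqref{mass} with $j=4$. The factor belonging to the lineage of the side child is $\lesssim\kappa_0$. The other factor is a sum over free edges of tiles $Q_4$ as in Lemma \ref{shrink}. By \eqref{kappa} and Lemma \ref{share}(i), it is $\lesssim\kappa_0\e^{K-t}$. This bounds $t$.
\end{proof}

\section{Proofs of the theorems}

Let $\ell^K_p(f)=\e^{-d}$, where $d$ is the distance from $p$ to the set of $K$--far points of $f$. If there are no such points, put $\ell_p^K(f)=0$. The \emph{$K$--mass} of a set of edges is the sum of $\ell^K_p(f)^2$ over the set.

\begin{lemma}\label{branch}
Let $\G$ be a set of corner tiles of the same position, with $\sum_{Q\in\G}\mu_p(V(Q))\le4A$. Let $\E$ be as in Lemma \ref{budget}, with $n\le9$, and suppose that it has $K$--mass at least $\lambda\kappa A$. Consider the two sets consisting of
\begin{itemize}
\item the free edges of the corner children at the edges of $\E$;
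\item the edges of the side children across the assigned faces that are remote from some edge of $\E$ assigned to that face.
\end{itemize}
Each set has $K'$--mass at least $\lambda'\kappa A$ in either of the following cases.
\begin{itemize}
\item[(a)] $K=K'=2K_0$, and $\kappa$ is sufficiently large in terms of $\lambda$. Here $\lambda'>0$ depends only on $\lambda$.
\item[(b)] $\kappa\le\kappa_0$, $K'\ge2$, and $K$ is sufficiently large in terms of $\kappa_0,K'$. Here $\lambda'>0$ depends only on $\lambda,\kappa_0,K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_e$ be the $K$--far point of $e$ nearest $p$, so that $s_e=\ell_p^K(e)$. In case (a), Lemma \ref{budget} and Markov's inequality show that half the mass of $\E$ is carried by edges with $a_1+h_1\le M/\kappa$ and $m_1\le M$, where $M=C/\lambda$. Proposition \ref{survive}(a) applies to these edges with $J=1$. In case (b), Proposition \ref{survive}(b) applies to every edge of positive mass, by Lemma \ref{depth}.

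Each factor of \eqref{mass} is bounded above, by $CM$ or $C\kappa_0$ respectively, so each is also bounded below. Transfer these lower bounds to the base point $p$ by the triangle inequality, and sum with weights $s_e^2$. No edge is counted more than four times.
\end{proof}

\begin{prop}\label{waste}
Let $\G_0$ be a set of corner tiles of the same position, and let $\G_{j+1}$ consist of all corner children of the tiles of $\G_j$. Suppose that $\sum_{Q\in\G_0}\mu_p(V(Q))\le A$. Call $j$ \emph{heavy} if the free edges of the tiles of $\G_j$ have $K$--mass at least $\lambda\kappa A$.
\begin{itemize}
\item[(a)] If $K=2K_0$ and $\kappa$ is sufficiently large in terms of $\lambda$, then the number of heavy $j$ is bounded in terms of $\lambda$.
\item[(b)] For each $\kappa_0$ there is $K$ such that, if $\kappa\le\kappa_0$, then the number of heavy $j$ is bounded in terms of $\lambda$ and $\kappa_0$.
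\end{itemize}
\end{prop}

\begin{proof}
The sets $V(\G_j)$ decrease. So it suffices to prove, for heavy $j$, that
\begin{equation}\label{drop}
\mu_p\big(V(\G_j)-V(\G_{j+4})\big)\ge\lambda''A,
\end{equation}
where $\lambda''>0$ depends only on the permitted quantities. We apply Lemma \ref{branch} at most seven times, with $\G=\G_j$; its hypothesis on areas holds by Lemma \ref{share}(i). In case (b) we choose the successive thresholds $K$ in advance, starting from the last. Call a set of edges \emph{substantial} if its mass, at the current threshold, is at least a permitted constant times $\kappa A$.

Let $\G_j$ have position $(i,k)$. Assign its free edges to free faces by Lemma \ref{share}(ii). We may suppose that a substantial set is assigned to black faces, and we keep only these. Lemma \ref{branch} gives a substantial set of edges in side children. Each such child has a black entry wall $B_0$ of rank $i+1$.

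Call an edge \emph{stray} if its white wall does not cross $B_0$. Suppose that the stray edges carry less than half the mass. Then keep the other edges and assign each to its black face. This face is free, and it is used at most twice, because the white face is a common neighbour of it and the entry face. Apply Lemma \ref{branch} again to pass to the next side children, and if necessary repeat once more. By Lemma \ref{turn}, all edges obtained at the third stage are stray. So we reach a substantial set of stray edges, in side tiles of a single position.

The white wall $W$ of a stray edge has rank $k+1$ and lies entirely beyond $B_0$. It therefore crosses no black wall of rank $i+1$. Every white entry wall $W'$ of a tile of $\G_{j+1}$ has rank $k+1$ and does cross such a wall. Hence $\Delta(W)$ is disjoint from all the discs $\Delta(W')$. By Lemma \ref{shrink}, those discs cover $V(\G_{j+4})$.

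Starting from the stray edges, apply Lemma \ref{branch} four more times, passing each time to corner children. We obtain a set $\G^*$ of corner tiles of one position whose free edges form a substantial set. By \eqref{kappa} with $n=0$ and Lemma \ref{share}(i), we have $\mu_p(V(\G^*))\ge\lambda''A$. By Lemma \ref{shrink}, $V(\G^*)$ lies in the union of the discs $\Delta(W)$. It also lies in $V(\G_j)$. This proves \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
We show that $\kappa$ is at most an absolute constant $\kappa_0$. Fix a large integer $J$, and suppose that $\kappa$ is very large in terms of $J$.

Choose a root, a seed $Q$, a point and an integer $n$ for which the left side of \eqref{kappa} exceeds half the right side. By \eqref{near} and Lemma \ref{horo}, the edges that are $2K_0$--far from the chosen point contribute at least $\kappa A_n/4$. Assign these edges to faces by Lemma \ref{share}(ii), and let $q_e$ be their nearest points. By Lemma \ref{budget} and Markov's inequality, one of them satisfies
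\[a_1\le C/\kappa,\qquad a_J+h_J\le M/\kappa,\qquad m_J\le M,\]
where $M$ depends on $J$ but $C$ does not.

Apply Proposition \ref{survive}(a) with $K'=2K_0$. For one of the two lineages, the corresponding factor of \eqref{mass} is at least $\sqrt{c_1}$ at half of the levels or more. Let $\G_0$ be the set of tiles of level $1$ in this lineage, and use its base point. Proposition \ref{waste}(a) applies with $A=C\e^{2K_0}/\kappa$ and an absolute constant $\lambda$. Marked edges of level $j\ge2$ are free edges of tiles of $\G_{j-2}$, so there are at least $J/2-1$ heavy indices. This is a contradiction if $J$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We now know that $\kappa\le\kappa_0$. Let $K'$ be the threshold given by Proposition \ref{waste}(b). Let $J_0$ be its bound on the number of heavy indices for $\lambda=\sqrt{c_1}/(4\kappa_0)$, and put $J=2J_0+4$. Choose $K\ge K_1$ large enough for Proposition \ref{survive}(b), with $K_1,t_0$ as in Lemma \ref{depth}. All these constants are absolute.

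Suppose that a crossing line $e$ has a $2K$--far point. Take a tile at $e$ as root, and apply Proposition \ref{survive}(b). As before, one lineage gives at least $J/2-1>J_0$ heavy indices, now with $A=4$. This is impossible. So every crossing arc has length at most $4K+2\log2$ between the cusps of meridian length $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u$ be an edge label lying between crossing labels $w,w'$. Let $w''$ be the label of the geodesic joining the two outer vertices, so that $|w''|\le1$. In the resulting ideal triangle $|u|^2=|w||w'|/|w''|$, and so $|u|\ge\varepsilon$. The formula $|\zeta|=|w|/|uu'|$ of \cite[Proposition 4.1]{TT} then bounds the shape parameters.

Next, distinct crossing lines cannot have the same two ends $v,v'$. Otherwise two walls of one colour pass through both $v$ and $v'$. So do all walls of that colour between them, and we may take the two to be consecutive. By Lemma \ref{rows}(i), the rows of tiles between them at $v$ and at $v'$ coincide. Then two faces of a tile meet at two vertices, which is impossible.

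Place $v$ at $\infty$, with its cusp boundary at height $1$. The crossing lines at $v$ lead to distinct horoballs, of diameter at least $\varepsilon$ and with disjoint interiors. Their centres are therefore at least $\varepsilon$ apart. They form $n$ orbits under the peripheral group, and this gives the area bound.
\end{proof}

\section{Epilogue}

Theorem \ref{main} gives a uniform form of part of the observation that motivated \cite{TT}. For a polyhedral diagram, every crossing appears among the horoballs above one fixed size. We have not tried to compute that size, and the value our proof would give is certainly very small.

The argument of Proposition \ref{step} rests on alternation. The absence of Conway circles enters mainly through \S2, where it limits the sharing of walls between tiles and makes the sets $V(Q)$ shrink. Both properties can fail along twist regions and chains of tangles. Extending the method across these is what remains to be done for the universal bound in Thistlethwaite's conjecture.

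\end{document}
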